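\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\setminus}{\smallsetminus}

\title{What fraction of an $S_n$-orbit must lie off a hyperplane?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V_\lambda$ be any irreducible representation of $S_n$ in characteristic zero. We determine, up to an absolute constant in the exponent, the smallest fraction of a nonzero orbit in $V_\lambda$ that can lie off a hyperplane. It is between $y^C$ and $y$, where $y=\prod_i\lambda_i!\prod_j\lambda'_j!/n!$ is the density of the support of a Young symmetrizer. In particular, the minimum over all $\lambda$ is $(\log n)^{-\Theta(n)}$, whereas the classical bound $1/\dim V_\lambda$ gives only $n^{-n/2+o(n)}$. This answers, to the same precision, a question of Huang, McKinnon, and Satriano for the symmetric groups. The main step is an uncertainty principle that bounds the support of a function on $S_n$ in terms of the union of the Young diagrams in its spectrum.
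\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonzero orbit in an irreducible representation spans the representation, so every hyperplane misses part of it. How small can that part be? Motivated by the problem of recognizing smooth quotients in invariant theory, Huang, McKinnon, and Satriano posed this in the following form.

\begin{question}[{\cite[Question 1.1]{HMS}}]
\label{q:main}
A finite group $G$ acts linearly on $V=\bigoplus_iV_i$, where each $V_i$ is irreducible. How large can $|H\cap Gv|$ be, if $H$ is a hyperplane through the origin and $v$ is a vector with trivial stabilizer that lies in none of the $V_i$?
\end{question}

When $V$ is irreducible, we read the last condition as $v\neq0$. For $S_n$ acting on $\RR^n$, the answer $2\lfloor n/2\rfloor(n-2)!$ was conjectured in \cite{HMS}, and proved there when $n$ or $n-1$ is prime. Pawlowski \cite{Paw} proved it for all $n\geq3$. Later work has developed a Littlewood--Offord theory for the same representation \cite{BBDV,DNPTV,HPZ}. Here we take up the other representations of $S_n$. They behave quite differently: a hyperplane can contain almost all of a free orbit, and the problem is to measure what is left over.

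Fix a field $F$ of characteristic zero. For a partition $\lambda$ of $n$, let $V_\lambda$ be the Specht module over $F$ and let $\lambda'$ be the conjugate partition. We identify $\lambda$ with its Young diagram and write $(r,s)$ for the box in row $r$ and column $s$. The \emph{level} of $\lambda$ is $n-\max(\lambda_1,\lambda_1')$. For a nonzero finite-dimensional representation $V$ of $S_n$, put
\[
\delta(V)=\min_{v,H}\ \frac{1}{n!}\,\bigl|\{\sigma\in S_n:\sigma v\notin H\}\bigr|,
\]
where the minimum is over all vectors $v$ and hyperplanes $H$ through the origin with $S_nv\not\subset H$. Two elementary bounds frame the problem.

\begin{example}
\label{ex:young}
Let $T$ be a tableau of shape $\lambda$, with row group $R_T$ and column group $C_T$. Let $v\in V_\lambda$ be the polytabloid of $T$, and let $H$ consist of the vectors in which the tabloid of $T$ has coefficient zero. Then $\sigma v\notin H$ exactly when $\sigma\in R_TC_T$, which is the support of the Young symmetrizer. Hence $\delta(V_\lambda)\leq y(\lambda)$, where
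\[
y(\lambda):=\frac{1}{n!}\prod_i\lambda_i!\prod_j\lambda_j'!=\frac1{n!}\prod_{(r,s)\in\lambda}rs.
\]
\end{example}

\begin{example}
\label{ex:dimension}
If $\sigma_1v,\dots,\sigma_Nv$ is a basis of $V_\lambda$, then for each $\tau\in S_n$ some $\tau\sigma_iv$ lies off $H$. Hence $\delta(V_\lambda)\geq1/\dim V_\lambda$. This is a form of the uncertainty principle for finite groups \cite{DS,Mes}.
\end{example}

These bounds are usually far apart. For a square diagram, $y(\lambda)=e^{-n+o(n)}$ while $1/\dim V_\lambda=n^{-n/2+o(n)}$. Our main theorem says that Example \ref{ex:young} is always right up to a power. Write $y(V)$ for the minimum of $y(\lambda)$ over the constituents $V_\lambda$ of $V$.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ such that, for all $n$ and all partitions $\lambda$ of $n$,
\[
y(\lambda)^C\leq\delta(V_\lambda)\leq y(\lambda).
\]
More generally, if $V$ has $m$ distinct irreducible constituents, not all of dimension one, then $y(V)^{Cm}\leq\delta(V)\leq y(V)$.
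\end{theorem}

Throughout the paper, logarithms are natural and implied constants are absolute unless stated otherwise.

\begin{corollary}
\label{cor:asymptotics}
The following hold.
\begin{enumerate}
\item As $n\to\infty$, we have $\min_\lambda\delta(V_\lambda)=(\log n)^{-\Theta(n)}$. In particular, every nonzero matrix coefficient of every irreducible representation of $S_n$ is nonzero at $(n!)^{1-o(1)}$ permutations.
\item If $\lambda$ has at most $K\sqrt n$ rows and at most $K\sqrt n$ columns, then $\delta(V_\lambda)=e^{-\Theta_K(n)}$ as $n\to\infty$.
\item If $\lambda$ has level $k\geq1$, then $\log(1/\delta(V_\lambda))=k\log(n/k)+O(k\log\log(k+2))$.
\end{enumerate}
\end{corollary}

We return to Question \ref{q:main}, with $G=S_n$, $n\geq5$, and $V$ faithful. If $V$ has three or more summands, or two isomorphic ones, then an admissible orbit fits inside a proper subspace and the answer is $n!$. The next statement covers all remaining $V$, except those built only from the trivial and standard representations and their sign twists.

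\begin{corollary}
\label{cor:question}
Let $n$ be sufficiently large. Suppose $V$ is irreducible or a sum of two non-isomorphic irreducible representations, and that some summand has level at least $2$. Then the maximum in Question \ref{q:main} satisfies
\[
y(V)^{2C}\leq 1-\frac1{n!}\max_{v,H}|H\cap S_nv|\leq y(V)^{1/3}.
\]
\end{corollary}

We know of no earlier lower bound for general $\lambda$ that improves on Example \ref{ex:dimension}. The closest results are these. Liebler and Zimmermann \cite{LZ} showed that polytabloids have the smallest weight in a Specht module with respect to the tabloid basis; this is our problem for the one hyperplane in Example \ref{ex:young}. Kabanov, Konstantinova, Shalaginov, and Valyuzhenich \cite{KKSV} found the smallest supports in an eigenspace attached to $\lambda=(n-1,1)$. Draisma, Kahle, and Wiersig \cite{DKW} proved that a nonzero polynomial vanishing on all matrices of rank $r$ has at least $(r+1)!$ terms. In our setting, that result gives the factor $\lambda_1'!$ coming from a single column.

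We do not determine $\delta(V_\lambda)$ exactly, nor the best value of $C$. The upper bound in Theorem \ref{thm:main} is not always an equality: the outer automorphism of $S_6$ gives $\delta(V_{(2,2,2)})=\delta(V_{(5,1)})\leq1/3$, while $y((2,2,2))=2/5$.

The proof of Theorem \ref{thm:main} has three parts. We first expand a matrix coefficient along the chain $S_n\supset S_{n-1}\supset\cdots$, which bounds its support below by a product of $n$ branching numbers. Such expansions are standard for product codes, and one is used in \cite{DKW}. Each branching number bounds the weight of a vector in a module $\Ind_{S_{i-1}}^{S_i}V_\mu$. The second and main part shows that a vector of small weight must have a nonzero component $V_{\mu+e}$ with the box $e$ in a prescribed union of rectangles. Since no box of $\lambda$ can be added twice, the area of these rectangles limits the number of small branching numbers. Finally, a covering argument finds rectangles of small total area.

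We also prove two further results. The first is the uncertainty principle behind Theorem \ref{thm:main}. For $f$ in the group algebra $F[S_n]$, let $\supp f$ be the set of permutations with nonzero coefficient, and let $\Spec f$ be the set of $\lambda$ for which $fV_\lambda\neq0$. For a Young diagram $W$, put
\[
\Phi(W)=\sum_{(r,s)\in W}\log\frac{2|W|}{rs}.
\]

\begin{theorem}
\label{thm:uncertainty}
Let $0\neq f\in F[S_n]$, and let $U$ be a Young diagram containing every $\lambda\in\Spec f$. Let $W$ be obtained from $U$ by deleting the first row, and suppose $k=|W|\geq1$. Then
\[
\log\frac{n!}{|\supp f|}\leq k\log^+\frac nk+O(\Phi(W)),
\]
where $\log^+x=\max(\log x,0)$.
\end{theorem}

The second shows that asking for a free orbit costs little.

\begin{proposition}
\label{prop:free}
Let $n\geq5$ and $\dim V_\lambda>1$. There are a vector $v\in V_\lambda$ with trivial stabilizer and a hyperplane $H$ that misses at most a fraction $\log_2(n!)\,y(\lambda)$ of $S_nv$.
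\end{proposition}

\section{Proof of Proposition \ref{prop:free} and estimates for $y(\lambda)$}
\label{sec:elementary}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Take $H$ as in Example \ref{ex:young}. For each polytabloid $w$, exactly $y(\lambda)n!$ permutations $\sigma$ satisfy $\sigma w\notin H$. The polytabloids span $V_\lambda$, which is faithful. We can therefore choose polytabloids $w_1,\dots,w_\ell$ one at a time, so that their common stabilizer shrinks at each step and is trivial at the end. Then $\ell\leq\log_2(n!)$. Each $\sigma\neq1$ fixes a proper subspace of the span of the $w_i$. As $F$ is infinite, some $v$ in this span has trivial stabilizer. If $\sigma v\notin H$, then $\sigma w_i\notin H$ for some $i$, and the bound follows.
\end{proof}

For a set $B$ of boxes and $a\geq0$, let
\[
B^{(a)}=\{(r,s):r\geq1,\ (r+a,s)\in B\}.
\]
Thus $\lambda^{(a)}$ is $\lambda$ with its first $a$ rows deleted. Note that $rs\leq|W|$ for every box of a Young diagram $W$, so that $\Phi(W)\geq|W|\log2$.

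\begin{lemma}
\label{lem:y}
Suppose $\lambda_1\geq\lambda_1'$ and $k=n-\lambda_1\geq1$. Let $W=\lambda^{(1)}$. Then:
\begin{enumerate}
\item\label{y:exp} $y(\lambda)\leq e^{-k/12}$;
\item\label{y:phi} $k\log(n/k)+\Phi(W)\leq30\log(1/y(\lambda))$;
\item\label{y:level} $y(\lambda)\leq(2ek/n)^k$, and $y(\lambda)=O(n^{-2})$ if $k\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $n_i=\lambda_i+\lambda_{i+1}+\cdots$. The diagram $\lambda^{(i-1)}$ has $\lambda_i$ columns, and the product of their lengths is at most $(n_i/\lambda_i)^{\lambda_i}$. So for each nonempty row $i$,
\[
\frac{y(\lambda^{(i)})}{y(\lambda^{(i-1)})}\geq\binom{n_i}{\lambda_i}\Bigl(\frac{\lambda_i}{n_i}\Bigr)^{\lambda_i}=\prod_{j=0}^{\lambda_i-1}\Bigl(1+\frac{j\,n_{i+1}}{(\lambda_i-j)n_i}\Bigr)\geq1.
\]
If $\lambda_i\geq2$, then at least $\lambda_i/3$ of the indices $j$ satisfy $j\geq\lambda_i/2$. The logarithm of the product is then at least $\lambda_in_{i+1}/(6n_i)\geq\min(\lambda_i,n_{i+1})/12$.

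Let $i$ be the first index with $\lambda_i\leq1$ or $\lambda_i\geq n_{i+1}$. The earlier rows contribute at least $(n-n_i)/12$ to $\log(1/y(\lambda))$. If $\lambda_i\leq1$, then $n_i\leq\lambda_1'\leq\lambda_1$, so $n-n_i\geq k$. Otherwise row $i$ contributes at least $n_{i+1}/12$, and $n-n_i+n_{i+1}=n-\lambda_i\geq k$. This proves (\ref{y:exp}).

Next, $n!/(n-k)!\geq(n/e)^k$ and $r+1\leq2r$, so
\begin{equation}
\label{eq:y}
y(\lambda)=\frac{(n-k)!}{n!}\prod_{(r,s)\in W}(r+1)s\leq\prod_{(r,s)\in W}\frac{2e\,rs}{n}.
\end{equation}
Taking logarithms gives $k\log(n/k)+\Phi(W)\leq\log(1/y(\lambda))+k\log(4e)$. Now (\ref{y:phi}) follows from (\ref{y:exp}), because $1+12\log(4e)<30$. The first claim in (\ref{y:level}) follows from \eqref{eq:y} and $rs\leq k$. It gives $y(\lambda)=O(n^{-2})$ for $2\leq k\leq24\log n$, and (\ref{y:exp}) handles larger $k$.
\end{proof}

\section{An analysis via the branching rule}
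\label{sec:branching}

We use the branching, Pieri, and Young rules freely; see \cite{James}. For a finite set $A$, let $S_A$ be its symmetric group. For a partition $\mu$ of $n-1$, put
\[
I_\mu=F[S_n]\otimes_{F[S_{n-1}]}V_\mu.
\]
This module has two decompositions,
\[
I_\mu=\bigoplus_{j=1}^nI_\mu(j)\qquad\text{and}\qquad I_\mu\simeq\bigoplus_eV_{\mu+e}.
\]
In the first, $I_\mu(j)$ is spanned by the $\sigma\otimes v$ with $\sigma(n)=j$. In the second, $e$ runs over the addable boxes of $\mu$. The first decomposition characterizes $I_\mu$: an $S_n$-module $\bigoplus_jN(j)$ with $\sigma N(j)=N(\sigma(j))$ and $N(n)\simeq V_\mu$ is isomorphic to $I_\mu$ by a map respecting the pieces.

\begin{definition}
Write $g\in I_\mu$ as $\sum_jg_j$ with $g_j\in I_\mu(j)$. The \emph{weight} of $g$ is the number of nonzero $g_j$. Let $B(g)$ be the set of boxes $e$ for which $g$ has a nonzero component in $V_{\mu+e}$. For any set $B$ of boxes, $d(\mu,B)$ denotes the least weight of a nonzero $g\in I_\mu$ with $B(g)\subseteq B$. It is $\infty$ if there is no such $g$.
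\end{definition}

The number $d(\mu,B)$ depends only on which addable boxes of $\mu$ lie in $B$, and it cannot increase when $B$ is enlarged. Tensoring with the sign character shows that it is unchanged when $\mu$ and $B$ are both transposed.

\begin{lemma}
\label{lem:path}
Let $0\neq f\in F[S_n]$. There are nonzero $f_i\in F[S_i]$ for $0\leq i\leq n$, with $f_n=f$, and integers $1\leq t_i\leq i$ for $1\leq i\leq n$, such that:
\begin{enumerate}
\item $|\supp f|\geq t_1t_2\cdots t_n$;
\item\label{path:step} if $\mu\in\Spec f_{i-1}$, then $d(\mu,\{e:\mu+e\in\Spec f_i\})\leq t_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $f_i$, write $f_i=\sum_{j=1}^i(j\,i)h_j$ with $h_j\in F[S_{i-1}]$, where $(i\,i)$ is the identity. Let $t_i$ be the number of nonzero $h_j$, and let $f_{i-1}$ be a nonzero $h_j$ of smallest support. Then $|\supp f_i|\geq t_i|\supp f_{i-1}|$, which gives the first claim.

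If $\mu\in\Spec f_{i-1}$, choose $v\in V_\mu$ with $f_{i-1}v\neq0$. The vector
\[
g=f_i(1\otimes v)=\sum_j(j\,i)\otimes h_jv\in I_\mu
\]
is nonzero and has weight at most $t_i$. It lies in $f_iI_\mu$, so $\mu+e\in\Spec f_i$ for every $e\in B(g)$.
\end{proof}

\begin{definition}
Let $U$ be a Young diagram. A set $Z$ of boxes is a \emph{$t$-barrier} for $U$ if $d(\mu,U\setminus Z)>t$ for every partition $\mu\subseteq U$.
\end{definition}

\begin{corollary}
\label{cor:barrier}
In Lemma \ref{lem:path}, suppose $U$ contains every $\lambda\in\Spec f$. If $Z$ is a $t$-barrier for $U$, then at most $|Z\cap U|$ indices $i$ satisfy $t_i\leq t$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:path} (\ref{path:step}), each member of $\Spec f_{i-1}$ can be enlarged by one box to a member of $\Spec f_i$. Hence all members of all $\Spec f_i$ are contained in $U$. Start from $\varnothing\in\Spec f_0$ and add one box at a time, so that the $i$-th diagram lies in $\Spec f_i$. When $t_i\leq t$, the boxes available at step $i$ cannot all lie in $U\setminus Z$, so we may choose one in $Z\cap U$. The chosen boxes are distinct.
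\end{proof}

\section{Lemmas concerning vectors of small weight}
\label{sec:weight}

The goal of this section is Proposition \ref{prop:chain}, which produces barriers. We reach it by changing the diagram $\mu$ while keeping track of a vector of small weight. The first lemma lets us add boxes to $\mu$.

\begin{lemma}
\label{lem:pad}
If $\mu\subseteq\nu$ are partitions and $B\cap\nu=\varnothing$, then $d(\nu,B)\leq d(\mu,B)$.
\end{lemma}
\begin{proof}
We may assume that $|\mu|=n-1$ and $|\nu|=n$. Let $0\neq g\in I_\mu$ satisfy $B(g)\subseteq B$, and regard $I_\mu$ as a subspace of
\[
N=\Ind_{S_n}^{S_{n+1}}I_\mu=F[S_{n+1}]\otimes_{F[S_{n-1}]}V_\mu.
\]
Write $N=\bigoplus_{j=1}^{n+1}N(j)$, where $N(j)$ is spanned by the $\sigma\otimes v$ with $\sigma(n)=j$. As a module for the stabilizer of $j$ in $S_{n+1}$, the space $N(j)$ is a copy of $\Ind_{S_{n-1}}^{S_n}V_\mu$. Let $\theta_j$ be its projection onto the summand $V_\nu$. Then $\theta=\bigoplus_j\theta_j$ is $S_{n+1}$-equivariant, and its image is a copy of $I_\nu$ with pieces $\theta_jN(j)$.

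For $j\leq n$, the module $N(j)$ is induced from the irreducible module $I_\mu(j)$. A nonzero $g_j$ therefore generates $N(j)$, and so $\theta_jg_j\neq0$. Thus $\theta g$ has the same weight as $g$.

The $S_{n+1}$-module generated by $g$ is a quotient of $\bigoplus_{e\in B(g)}\Ind_{S_n}^{S_{n+1}}V_{\mu+e}$. So if $e'\in B(\theta g)$, then $\nu+e'$ contains $\mu+e$ for some $e\in B(g)$. Since $e\notin\nu$, we have $e'=e$. Hence $B(\theta g)\subseteq B$.
\end{proof}

To delete rows, we use the symmetrizers $P_A=\frac1{|A|!}\sum_{\sigma\in S_A}\sigma$. Recall that the \emph{content} of the box $(r,s)$ is $s-r$, and that the sum of all transpositions acts on $V_\mu$ by the sum of the contents of $\mu$.

\begin{lemma}
\label{lem:extend}
Let $\mu$ be a partition of $n$, let $v\in V_\mu$, and let $A_0\subseteq\{1,\dots,n\}$ satisfy $|A_0|\leq\mu_1$ and $P_{A_0}v\neq0$. Then $P_Av\neq0$ for some $A\supseteq A_0$ with $|A|=\mu_1$.
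\end{lemma}
\begin{proof}
It is enough to enlarge $A_0$ by one element when $h=|A_0|<\mu_1$. We have
\[
(h+1)\sum_{i\notin A_0}P_{A_0\cup\{i\}}v=\Omega P_{A_0}v,\qquad\text{where}\quad\Omega=(n-h)+\sum_{i\notin A_0,\ j\in A_0}(i\,j).
\]
Under the symmetric group of the complement of $A_0$, the space $P_{A_0}V_\mu$ is the sum of the $V_\kappa$ for which $\mu/\kappa$ is a horizontal strip of size $h$. The sum in $\Omega$ is the sum of all transpositions, minus those within $A_0$ and those within its complement. So $\Omega$ acts on $V_\kappa$ by
\[
n-h+\sum_{(r,s)\in\mu/\kappa}(s-r)-\binom h2\ \geq\ n-\sum_{(r,s)\in\mu/\kappa}r;
\]
here we used that the $h$ column indices are distinct, so their sum is at least $\binom{h+1}2$. For $(r,s)\in\mu/\kappa$ we have $r=\mu_s'$, and the strip misses some column of $\mu$. The right side is therefore positive. Thus $\Omega P_{A_0}v\neq0$, and some $P_{A_0\cup\{i\}}v$ is nonzero.
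\end{proof}

We next recall Young's seminormal form for a skew diagram $D$; see \cite{OV,Ram}. The $S_{|D|}$-module $V_D$ has a basis $v_T$ indexed by the standard tableaux of shape $D$, and $s_i=(i\ \,i+1)$ acts by
\begin{equation}
\label{eq:seminormal}
s_iv_T=\frac1\xi\,v_T+\Bigl(1+\frac1\xi\Bigr)v_{s_iT}.
\end{equation}
Here $\xi$ is the content of the box of $i+1$ minus that of the box of $i$, and $v_{s_iT}=0$ if $s_iT$ is not standard. Splitting a tableau into its small and large entries gives the restriction $V_\mu=\bigoplus_\kappa V_\kappa\otimes V_{\mu/\kappa}$ to a product of two symmetric groups.

Let $D=\mu/\kappa$ have $t-1$ boxes, and put $I_D=\Ind_{S_{t-1}}^{S_t}V_D$. For an addable box $e$ of $\mu$, placing the entry $t$ in $e$ defines an inclusion $V_D\to V_{D+e}$, and hence an $S_t$-map $\pi^D_e\colon I_D\to V_{D+e}$. For a set $E$ of addable boxes, put
\[
K(D,E)=\bigcap_{e\in E}\ker\pi^D_e\subseteq I_D.
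\]
Now let $|\mu|=n-1$, let $J=\{n-t+1,\dots,n\}$, and let $E$ be the set of addable boxes of $\mu$ that are not in $B$. Then $\bigoplus_{j\in J}I_\mu(j)=\bigoplus_\kappa V_\kappa\otimes I_{\mu/\kappa}$, where $\kappa\subseteq\mu$ runs over partitions of $n-t$. On this subspace, $\pi_e^\mu$ is the direct sum of the maps $\mathrm{id}\otimes\pi_e^{\mu/\kappa}$. Since $\pi^\mu_eg=0$ exactly when $e\notin B(g)$, we obtain
\begin{equation}
\label{eq:local}
\Bigl\{g\in\bigoplus_{j\in J}I_\mu(j):B(g)\subseteq B\Bigr\}=\bigoplus_\kappa V_\kappa\otimes K(\mu/\kappa,E).
\end{equation}

The following lemma is the key dichotomy. If $\mu$ has a long horizontal edge, then either all rows above the edge can be deleted without increasing the weight, or the first row can be deleted with a large saving.

\begin{lemma}
\label{lem:split}
Let $a,h\geq1$ and $\mu_a\geq\mu_{a+1}+h$. Suppose that $d(\mu,B)<d(\mu^{(a)},B^{(a)})$. Then $d(\mu,B)>h$. If moreover $B$ misses the first row, then
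\[
d(\mu,B)\geq h+d(\mu^{(1)},B^{(1)}).
\]
\end{lemma}
\begin{proof}
Let $t=d(\mu,B)$, which is finite, and define $J$ and $E$ as above. After translating a vector of weight $t$ by a permutation, \eqref{eq:local} shows that $K(D,E)\neq0$ for some $D=\mu/\kappa$ with $t-1$ boxes.

\smallskip
\noindent{\bf Step 1:} we show that $\kappa_a\leq\mu_{a+1}$. Suppose not. Let $D_1$ be the part of $D$ in the first $a$ rows, and let $D_2$ be the rest. Let $E_2$ consist of the boxes of $E$ below row $a$. Every box of $D_1$ is then strictly above and strictly to the right of every box of $D_2\cup E_2$.

Write $\circ$ for the induction product. The tableaux of shape $D$ whose smallest entries fill $D_1$ span a copy of $V_{D_1}\otimes V_{D_2}$. We claim that the resulting map
\[
V_{D_1}\circ V_{D_2}\longrightarrow V_D
\]
is an isomorphism. To see this, call a pair of entries an inversion if the smaller lies in $D_2$ and the larger in $D_1$. Let $T$ have no inversions, and let $w$ be a minimal length coset representative for $S_{|D_1|}\times S_{|D_2|}$. Apply \eqref{eq:seminormal} along a reduced word for $w$. Each step exchanges entries of $D_1$ and $D_2$, so $|\xi|\geq2$. Hence $wv_T$ is a nonzero multiple of $v_{wT}$ plus terms with fewer inversions. Every standard tableau of shape $D$ is $wT$ for a unique such pair $(w,T)$, and the claim follows.

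In the same way $V_{D+e}\simeq V_{D_1}\circ V_{D_2+e}$ for $e\in E_2$. By transitivity of induction, $I_D\simeq V_{D_1}\circ I_{D_2}$. Under these identifications $\pi_e^D=\mathrm{id}\circ\pi_e^{D_2}$, since the two maps agree on generators. Induction is exact, so
\[
0\neq K(D,E)\subseteq K(D,E_2)=V_{D_1}\circ K(D_2,E_2).
\]
Shifted up by $a$ rows, $D_2$ becomes $\mu^{(a)}/\kappa^{(a)}$. Since $\mu_a>\mu_{a+1}$, the set $E_2$ becomes the set of all addable boxes of $\mu^{(a)}$ outside $B^{(a)}$. So \eqref{eq:local} gives $d(\mu^{(a)},B^{(a)})\leq|D_2|+1\leq t$, contrary to the hypothesis.

\smallskip
\noindent{\bf Step 2:} we find a large symmetrizer. By Step 1, row $a$ of $D$ has at least $h$ boxes. In particular $t>h$, which is the first assertion.

Every constituent $V_\rho$ of $V_D$ has $\rho_1\geq h$. Indeed, $V_\mu$ occurs in $V_\kappa\circ V_\rho$, and $V_\rho$ occurs in an induction product of $\rho_1$ sign representations. So $\mu$ arises from $\kappa$ by adding $\rho_1$ vertical strips, and $\rho_1\geq\mu_a-\kappa_a\geq h$.

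Choose a nonzero $g\in V_\kappa\otimes K(D,E)$. By the minimality of $t$, its weight is exactly $t$. Thus $g_n$ is a nonzero vector of $V_\kappa\otimes V_D\subseteq V_\mu$. Consider the common kernel in $V_\kappa\otimes V_D$ of the operators $P_{A_0}$, where $A_0\subseteq J\setminus\{n\}$ and $|A_0|=h$. It is an $S_{J\setminus\{n\}}$-submodule with no constituent $V_\rho$ satisfying $\rho_1\geq h$, so it is zero. Hence $P_{A_0}g_n\neq0$ for one such $A_0$. By Lemma \ref{lem:extend}, there is a set $A$ with
\[
A_0\subseteq A\subseteq\{1,\dots,n-1\},\qquad|A|=\mu_1,\qquad P_Ag_n\neq0.
\]

\smallskip
\noindent{\bf Step 3:} we delete the first row. Let $G$ be the symmetric group of $\{1,\dots,n\}\setminus A$. Consider the $G$-map
\[
\psi\colon I_\mu\longrightarrow\bigoplus_{j\notin A}P_AI_\mu(j),\qquad\psi(x)=\sum_{j\notin A}P_Ax_j.
\]
Pieri's rule gives $P_AV_\mu\simeq V_{\mu^{(1)}}$, so the target is a copy of $I_{\mu^{(1)}}$ with the displayed pieces. The vector $\psi(g)$ is nonzero, and its weight is at most $|J\setminus A|\leq t-h$.

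We have $\psi=\psi P_A$. If $e$ is not in the first row, then $\mu+e$ has first row of length $|A|$, so $P_AV_{\mu+e}\simeq V_{(\mu+e)^{(1)}}$. Hence $\psi$ maps $V_{\mu+e}$ into the summand $V_{(\mu+e)^{(1)}}$. When $B$ misses the first row, it follows that $B(\psi(g))\subseteq B^{(1)}$. This proves the second assertion.
\end{proof}

We now combine Lemmas \ref{lem:pad} and \ref{lem:split}. By the rectangle $a\times b$ we mean the set of boxes $(r,s)$ with $r\leq a$ and $s\leq b$.

\begin{lemma}
\label{lem:cut}
Let $a>p\geq0$, $b\geq\mu_{a+1}$, and $h\geq1$. If $B$ misses the first $p$ rows and the rectangle $a\times(b+h)$, then
\[
d(\mu,B)\geq\min\bigl\{(p+1)h+1,\ d(\mu^{(a)},B^{(a)})\bigr\}.
\]
\end{lemma}
\begin{proof}
Removing the boxes of $\mu$ from $B$ changes neither side, so we assume $B\cap\mu=\varnothing$. Let $\nu$ be the union of $\mu$ and the rectangle, and put $d_i=d(\nu^{(i)},B^{(i)})$. Lemma \ref{lem:pad} gives $d(\mu,B)\geq d_0$. Also $\nu^{(a)}=\mu^{(a)}$ and $\nu_a\geq\nu_{a+1}+h$. If $d_0\geq d_a$, we are done, so suppose $d_0<d_a$.

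Whenever $i\leq p$ and $d_i<d_a$, Lemma \ref{lem:split} applies to row $a-i$ of $\nu^{(i)}$. It gives $d_i>h$. For $i<p$ it also gives $d_i\geq h+d_{i+1}$, and then $d_{i+1}<d_a$ as well. By induction, $d_0\geq ph+d_p>(p+1)h$.
\end{proof}

\begin{corollary}
\label{cor:corner}
Let $p\geq0$ and $h\geq1$. If $B$ misses the first $p$ rows and the first $h$ columns, then $d(\mu,B)>(p+1)h$. In particular, $d(\mu,B)>h$ if $B$ misses either the first $h$ columns or the first $h$ rows.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:cut} with $b=0$ and $a>\max(p,\mu_1')$. The only addable box of $\mu^{(a)}=\varnothing$ is $(1,1)\notin B^{(a)}$, so $d(\mu^{(a)},B^{(a)})=\infty$. For the last statement, take $p=0$ and transpose if necessary.
\end{proof}

\begin{proposition}
\label{prop:chain}
Let $t\geq1$, and let $(a_1,b_1),\dots,(a_\ell,b_\ell)$ be boxes outside a Young diagram $U$. Suppose that
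\[
b_1\geq t,\qquad a_\ell\geq t,\qquad\text{and}\qquad a_{i+1}\geq2a_i,\quad a_ib_{i+1}\geq t\quad\text{for }1\leq i<\ell.
\]
Then the union of the rectangles $2a_i\times2b_i$ is a $t$-barrier for $U$.
\end{proposition}
\begin{proof}
Let $\mu\subseteq U$, let $B$ miss all the rectangles, and suppose $d(\mu,B)\leq t$. Let $B_i$ be the part of $B^{(a_i)}$ in the first $2b_i$ columns. Then $B_i$ misses the first $a_i$ rows. Since $\mu_{a_i+1}<b_i$, all addable boxes of $\mu^{(a_i)}$ lie in the first $b_i$ columns, so
\[
\Delta_i:=d(\mu^{(a_i)},B^{(a_i)})=d(\mu^{(a_i)},B_i).
\]

We show by induction that $\Delta_i\leq t$. Lemma \ref{lem:cut}, with $p=0$, $a=a_1$, and $b=h=b_1$, gives $t\geq\min\{b_1+1,\Delta_1\}$. Hence $\Delta_1\leq t$. If $\Delta_i\leq t$ and $i<\ell$, apply Lemma \ref{lem:cut} to $\mu^{(a_i)}$ and $B_i$, with
\[
p=a_i-1,\qquad a=a_{i+1}-a_i>p,\qquad b=h=b_{i+1}.
\]
As $B_i^{(a)}\subseteq B^{(a_{i+1})}$, we get $t\geq\min\{a_ib_{i+1}+1,\Delta_{i+1}\}$. Hence $\Delta_{i+1}\leq t$.

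Finally, $B_\ell$ misses the first $a_\ell\geq t$ rows, so $\Delta_\ell>t$ by Corollary \ref{cor:corner}. This is a contradiction.
\end{proof}

\section{Theorem \ref{thm:main} in the irreducible case}
\label{sec:irreducible}

We must now choose the boxes in Proposition \ref{prop:chain} economically. Roughly speaking, suppose the boundary of $U$ lies $u$ dyadic steps beyond the hyperbola $rs=t$. Then one rectangle serves about $u$ consecutive dyadic aspect ratios, and we may take the smallest of about $u$ candidates.

\begin{proposition}
\label{prop:cover}
Let $U$ be a Young diagram, let $W=U^{(1)}$, and suppose $k=|W|\geq1$. For each integer $X\geq1$ there is a $2^X$-barrier $Z_X$ for $U$, and these can be chosen so that
\[
\sum_{X=1}^{\lceil\log_2k\rceil}|Z_X\cap U|=O(\Phi(W)).
\]
\end{proposition}
\begin{proof}
Let $L=\{(i,l)\in\ZZ_{\geq0}^2:(2^i,2^l)\in W\}$, and write $|Q|=2^{i+l}$ for $Q=(i,l)\in L$. To $Q$ we attach the boxes with $2^{i-1}<r\leq2^i$ and $2^{l-1}<s\leq2^l$. There are at least $|Q|/4$ of them, they lie in $W$, and they satisfy $rs\leq|Q|\leq k$. Different points receive disjoint sets of boxes. Therefore
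\begin{equation}
\label{eq:dyadic}
\sum_{Q\in L}|Q|\leq4k\qquad\text{and}\qquad\sum_{Q\in L}|Q|\log\frac{2k}{|Q|}\leq4\Phi(W).
\end{equation}

\smallskip
\noindent{\bf Step 1:} construction of $Z_X$. Fix $X$, and write $W_r$ for the length of row $r$ of $W$. For $i\geq0$, let $u_i$ be the least integer $u\geq0$ such that
\[
W_{2^{i+u}}<2^{X-i+u}.
\]
If this inequality holds for $(i,u)$, then it holds for $(i+1,u+1)$, and also for $(i-1,u+1)$ when $i\geq1$. Hence $|u_{i+1}-u_i|\leq1$.

For $0\leq i\leq X$, define the window $\mathcal W(i)=\{i,i+1,\dots,i+\lfloor u_i/4\rfloor\}$. Every $j\in\mathcal W(i)$ satisfies $|u_j-u_i|\leq j-i\leq u_i/4$, and so
\begin{equation}
\label{eq:window}
j+u_j\geq i+u_i\qquad\text{and}\qquad X-j+u_j\geq X-i+u_i/2.
\end{equation}
Choose $j\in\mathcal W(i)$ with $u_j$ minimal, and set
\[
a(i)=2^{j+u_j+1},\qquad b(i)=2^{X-j+u_j}.
\]
By \eqref{eq:window}, $a(i)\geq2^{i+u_i+1}$ and $b(i)\geq2^{X-i}\geq1$. The box $(a(i),b(i))$ is outside $U$, because $U_{a(i)}\leq W_{a(i)/2}<b(i)$.

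Put $i_1=0$ and $i_{q+1}=\log_2a(i_q)$, and stop at the first $\ell$ with $i_{\ell+1}>X$. The boxes $(a_q,b_q)=(a(i_q),b(i_q))$ satisfy $b_1\geq2^X$ and $a_\ell>2^X$. For $q<\ell$, they satisfy
\[
a_{q+1}\geq2^{i_{q+1}+1}=2a_q\qquad\text{and}\qquad a_qb_{q+1}\geq2^{i_{q+1}}2^{X-i_{q+1}}=2^X.
\]
By Proposition \ref{prop:chain}, the union $Z_X$ of the rectangles $2a_q\times2b_q$ is a $2^X$-barrier. The windows $\mathcal W(i_q)$ are pairwise disjoint, since $i_{q+1}>i_q+u_{i_q}$.

\smallskip
\noindent{\bf Step 2:} the rectangles with $u_{i_q}=0$. Each has area $2^{X+3}$, so all of them lie in the region $rs\leq2^{X+3}$. We count the boxes of $U$ in this region and sum over $X\leq\lceil\log_2k\rceil$. The first row contributes at most $\sum_X2^{X+3}\leq32k$. A box $(r+1,s)$ with $(r,s)\in W$ is counted only when $rs/8\leq2^X<2k$, which happens for $O(\log(2k/rs))$ values of $X$. The total is $O(\Phi(W))$.

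\smallskip
\noindent{\bf Step 3:} the remaining rectangles. Let $i=i_q$ and $u=u_i\geq1$. For $j\in\mathcal W(i)$ we have $u_j\geq1$, and by \eqref{eq:window} the point
\[
Q_j=(j+u_j-1,\ X-j+u_j-1)
\]
has nonnegative coordinates. By the minimality of $u_j$, it lies in $L$. The points $Q_j$ are distinct, and $|Q_j|=2^X4^{u_j-1}$. Our rectangle has area $32\min_{j\in\mathcal W(i)}|Q_j|$.

The window has more than $u/4$ elements. By \eqref{eq:dyadic}, fewer than $u/8$ of them satisfy $|Q_j|>32k/u$, so more than $u/8$ satisfy $|Q_j|\leq32k/u$. Averaging over the latter and using $u_j\leq5u/4$, we find
\[
\min_{j\in\mathcal W(i)}|Q_j|\leq10\sum_{\substack{j\in\mathcal W(i)\\ u_j|Q_j|\leq40k}}\frac{|Q_j|}{u_j}.
\]
Now sum over all the windows and all $X$. The pair $(Q_j,u_j)$ determines $X$ and $j$, and the windows for a given $X$ are disjoint. So each pair occurs at most once, and the total area is at most
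\[
320\sum_{Q\in L}|Q|\sum_{1\leq u\leq40k/|Q|}\frac1u\ \leq\ 320\sum_{Q\in L}|Q|\Bigl(1+\log\frac{40k}{|Q|}\Bigr).
\]
This is $O(\Phi(W))$ by \eqref{eq:dyadic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncertainty}]
Take $t_1,\dots,t_n$ from Lemma \ref{lem:path}, and let $\beta(t)$ be the number of $i$ with $t_i\leq t$. Writing $\log x=\sum_{1\leq t<x}\log\frac{t+1}t$ for $x=i$ and for $x=t_i$, we obtain
\[
\log\frac{n!}{|\supp f|}\leq\sum_{i=1}^n(\log i-\log t_i)=\sum_{t=1}^{n-1}(\beta(t)-t)\log\frac{t+1}t.
\]
By Corollary \ref{cor:corner}, the first $t$ columns form a $t$-barrier. They contain at most $t+k$ boxes of $U$, so Corollary \ref{cor:barrier} gives $\beta(t)-t\leq k$. The terms with $t\geq k$ therefore contribute at most $k\log^+(n/k)$.

Group the terms with $t<k$ into ranges $2^{X-1}\leq t<2^X$. By Corollary \ref{cor:barrier} and Proposition \ref{prop:cover}, they contribute at most
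\[
\log2\sum_{X=1}^{\lceil\log_2k\rceil}\beta(2^X)\leq\log2\sum_{X=1}^{\lceil\log_2k\rceil}|Z_X\cap U|=O(\Phi(W)).\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:isotypic}
There is an absolute constant $C_0$ such that every $f\in F[S_n]$ with $\Spec f=\{\lambda\}$ satisfies $|\supp f|\geq y(\lambda)^{C_0}n!$.
\end{corollary}
\begin{proof}
Twisting $f$ by the sign character preserves its support and replaces $\lambda$ by $\lambda'$. So we may assume $\lambda_1\geq\lambda_1'$. If $\lambda=(n)$, then $f$ is constant. Otherwise apply Theorem \ref{thm:uncertainty} with $U=\lambda$, followed by Lemma \ref{lem:y} (\ref{y:phi}).
\end{proof}

To pass back to orbits, let $v\in V$, and let $H=\ker\phi$ be a hyperplane not containing $S_nv$. The element
\begin{equation}
\label{eq:coefficient}
f=\sum_{\sigma\in S_n}\phi(\sigma v)\,\sigma
\end{equation}
is nonzero and has support $\{\sigma:\sigma v\notin H\}$. If $fw\neq0$ for some $w\in V_\mu$, then $\sum_\sigma\sigma v\otimes\sigma w$ is a nonzero invariant in $V\otimes V_\mu$. As $V_\mu$ is self-dual, it must occur in $V$. Thus $\Spec f$ consists of constituents of $V$. The first assertion of Theorem \ref{thm:main} now follows from Corollary \ref{cor:isotypic} and Example \ref{ex:young}.

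For particular shapes, one can bypass the covering argument and obtain good constants.

\begin{example}
Suppose $\Spec f=\{\lambda\}$. Build a chain of diagrams as in Corollary \ref{cor:barrier}, always adding an available box $(r,s)$ for which $j=\min(r,s)$ is least. Corollary \ref{cor:corner} gives $t_i\geq j(j-1)+1$ at that step. So $|\supp f|\geq\prod(j^2-j+1)$, with one factor for each box of $\lambda$. For the square with $n$ boxes, this product is $n^ne^{-3n+o(n)}$. Hence
\[
e^{-2n+o(n)}\leq\delta(V_\lambda)\leq e^{-n+o(n)}.
\]
\end{example}

\section{Completing the proof of Theorem \ref{thm:main}}
\label{sec:completing}

It remains to treat reducible $V$. We remove unwanted constituents by multiplying by central elements of small support. The link between contents and Frobenius coordinates used below is standard, and goes back to Vershik and Kerov \cite{VK}.

\begin{lemma}
\label{lem:separate}
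Let $\lambda\neq\mu$ be partitions of $n$, each with at most $q$ boxes on the main diagonal. There is a central element $z\in F[S_n]$ with $|\supp z|\leq n^{2q}$ that acts as zero on $V_\mu$ and as a nonzero scalar on $V_\lambda$.
\end{lemma}
\begin{proof}
Let $X_i=\sum_{a<i}(a\,i)$ be the Jucys--Murphy elements. For $j\geq1$, the sum $\sum_iX_i^j$ is central, and it acts on $V_\lambda$ by the sum $c_j(\lambda)$ of the $j$-th powers of the contents \cite{OV}. The element $\sum_iX_i^j-c_j(\mu)$ has at most $n^{j+1}$ terms. So it is enough to find $1\leq j<2q$ with $c_j(\lambda)\neq c_j(\mu)$.

Suppose there is no such $j$. For each diagonal box $(i,i)\in\lambda$, put $\alpha_i(\lambda)=\lambda_i-i+\frac12$ and $\beta_i(\lambda)=\lambda_i'-i+\frac12$. Telescoping along the diagonal hooks gives
\[
\sum_i\bigl(\alpha_i(\lambda)^j-(-\beta_i(\lambda))^j\bigr)=\sum_{(r,s)\in\lambda}\Bigl(\bigl(s-r+\tfrac12\bigr)^j-\bigl(s-r-\tfrac12\bigr)^j\Bigr).
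\]
The right side is a linear combination of $n,c_1(\lambda),\dots,c_{j-1}(\lambda)$. Hence the multisets
\[
\{\alpha_i(\lambda)\}\cup\{-\beta_i(\mu)\}\qquad\text{and}\qquad\{\alpha_i(\mu)\}\cup\{-\beta_i(\lambda)\}
\]
have the same power sums in degrees $1,\dots,2q$. They have equal size, at most $2q$, so they coincide. Comparing positive and negative members gives $\lambda=\mu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound follows by applying Example \ref{ex:young} to a summand of $V$. For the lower bound, let $k\geq1$ be the largest level of a constituent of $V$. Let $q$ be the largest number of diagonal boxes in a constituent. Then $q(q-1)\leq k$, so $q\leq2\sqrt k$. Lemma \ref{lem:y} (\ref{y:phi}) gives $k\log(2n/k)\leq30\log(1/y(V))$. Since $\log k\leq\sqrt k$, we find
\begin{equation}
\label{eq:cheap}
q\log n\leq2k\log(n/k)+2k=O\bigl(\log(1/y(V))\bigr).
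\end{equation}

Take $f$ as in \eqref{eq:coefficient}, and choose $\lambda\in\Spec f$. For each other $\mu\in\Spec f$, multiply $f$ by the element from Lemma \ref{lem:separate}. The result has spectrum $\{\lambda\}$, and its support has size at most $n^{2q(m-1)}|\supp f|$. By Corollary \ref{cor:isotypic},
\[
\frac{|\supp f|}{n!}\geq n^{-2q(m-1)}y(V)^{C_0}.
\]
By \eqref{eq:cheap}, this is at least $y(V)^{Cm}$ for a suitable absolute constant $C\geq C_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asymptotics}]
We begin with (3), where we may assume $\lambda_1\geq\lambda_1'$. Lemma \ref{lem:y} (\ref{y:level}) gives $\log(1/\delta(V_\lambda))\geq k\log(n/k)-O(k)$. For $W=\lambda^{(1)}$, concavity of the logarithm gives
\[
\Phi(W)\leq k\log\Bigl(\sum_{(r,s)\in W}\frac2{rs}\Bigr)\leq k\log\bigl(2(1+\log k)^2\bigr).
\]
The matching upper bound now follows from Theorem \ref{thm:uncertainty}.

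For (1), part (3) shows that $\delta(V_\lambda)\geq(\log n)^{-O(n)}$ for all $\lambda$. In the other direction, let $\lambda$ consist of $n$ boxes for which $rs$ is as small as possible; these form a Young diagram. The region $rs\leq T$ contains $T\log T+O(T)$ boxes, so every box of $\lambda$ has $rs=O(n/\log n)$. Hence $\delta(V_\lambda)\leq y(\lambda)\leq(O(1)/\log n)^n$.

For (2), convexity of $x\log x$ gives $\prod_i\lambda_i!\geq(n/(e\lambda_1'))^n$, and likewise for the columns. So $y(\lambda)\geq(eK)^{-2n}$. Lemma \ref{lem:y} (\ref{y:exp}) gives $y(\lambda)\leq e^{-(n-K\sqrt n)/12}$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:question}]
The summands of $V$ are non-isomorphic, so an admissible vector generates $V$ and its orbit lies in no hyperplane. The lower bound is therefore Theorem \ref{thm:main} with $m\leq2$.

For the upper bound, let $V_\lambda$ be a summand with $y(\lambda)=y(V)$. By Lemma \ref{lem:y} (\ref{y:level}), $y(V)=O(n^{-2})$; in particular $\dim V_\lambda>1$ for large $n$. Take $v$ and $H$ from Proposition \ref{prop:free}. If there is a second summand, add a nonzero vector of it to $v$, and add the whole summand to $H$. The fraction of the orbit off the hyperplane is at most $\log_2(n!)\,y(V)$. For large $n$, this is at most $y(V)^{1/3}$.
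\end{proof}

\end{document}
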